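\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title[A short proof of the parabolic $L^{\infty}$ estimates]{A short proof of the $L^{\infty}$ estimates for parabolic complex Monge-Amp\`ere and Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chen and Cheng's $L^{\infty}$ estimate for a parabolic complex Monge-Amp\`ere equation, using no auxiliary flow. The proof lowers the entropy exponent from $p>n+1$ to the sharp range $p>n$. It also covers their parabolic Hessian equations.
\end{abstract}

\maketitle

\section{Introduction}

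The aim of this note is to derive the $L^{\infty}$ estimates of Chen and Cheng \cite{CC} from a single inequality, which is valid for arbitrary smooth functions and is proved by differentiating a total volume.

Let $(M,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n$, and write $\omega_u=\omega_0+\ddbar u$. For the elliptic equation $\omega_{\varphi}^n=e^F\omega_0^n$, Ko\l odziej \cite{Kolo} used pluripotential theory to bound the oscillation of $\varphi$ when $e^F\in L^1(\log L)^p$ with $p>n$. Guo, Phong and Tong \cite{GPT} later reproved this by comparison with an auxiliary Monge-Amp\`ere equation, and Guedj and Lu \cite{GL} by means of envelopes.

Guided by the parabolic Alexandrov maximum principle of Krylov \cite{Krylov} and Tso \cite{Tso}, Chen and Cheng studied the problem
\begin{equation}\label{MA}
\begin{split}
&(-\partial_t\varphi)\omega_{\varphi}^n=e^F\omega_0^n\quad\text{on }Q=[0,T]\times M,\\
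&\varphi(0,\cdot)=\varphi_0,
\end{split}
\end{equation}
where $\partial_t\varphi\le 0$ and $\omega_{\varphi}\ge 0$. As in their paper, the estimates are a priori ones, and solutions are smooth on $Q$. Their main theorem \cite[Theorem 1.1]{CC} bounds $\|\varphi\|_{L^{\infty}}$ in terms of the background metric, $n$, $p$, $T$, $\|\varphi_0\|_{L^{\infty}}$ and
\begin{equation*}
\Ent_p(F):=\int_Qe^F(|F|^p+1)\,\omega_0^ndt,
\end{equation*}
provided that $p>n+1$. We prove it in the following stronger form.

\begin{thm}\label{tMA}
Let $\varphi$ solve \eqref{MA} and let $p>n$. Then
\begin{equation*}
\inf_M\varphi_0-C\big(1+T+\Ent_p(F)\big)\le \varphi\le \sup_M\varphi_0\quad\text{on }Q,
\end{equation*}
with $C=C(M,\omega_0,n,p)$.
\end{thm}

The estimate fails for $p=n$ on every $M$; see Section \ref{sSharp}.

The same argument applies to Hessian equations
\begin{equation}\label{Hess}
f(-\partial_t\varphi,\lambda[\omega_{\varphi}])=e^F,\qquad (-\partial_t\varphi,\lambda[\omega_{\varphi}])\in\Gamma,\qquad \varphi(0,\cdot)=\varphi_0.
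\end{equation}
Here $\lambda[\omega_{\varphi}]=(\lambda_1,\dots,\lambda_n)$ are the eigenvalues of $\omega_{\varphi}$ with respect to $\omega_0$. The pair $(f,\Gamma)$ is subject to the structural conditions of \cite{CC}, which involve two constants $c_0,C_0$ and are recalled in Section \ref{sHess}. The next result contains \cite[Theorem 1.3]{CC}, where again $p>n+1$.

\begin{thm}\label{tHess}
Let $\varphi$ solve \eqref{Hess} on $Q$ and let $p>n$. Then
\begin{equation*}
\inf_M\varphi_0-C\Big(1+T+\int_Qe^{(n+1)F}|F|^p\,\omega_0^ndt\Big)\le \varphi\le \sup_M\varphi_0+nT,
\end{equation*}
with $C=C(M,\omega_0,n,p,c_0,C_0)$.
\end{thm}

The proof in \cite{CC} first establishes the smooth solvability of \eqref{MA}. It then compares $\varphi$ with a fractional power of an auxiliary solution, deduces a Moser-Trudinger inequality, bounds the energy that appears in it, and iterates. For Hessian equations the energy bound takes a second auxiliary flow and the Krylov-Tso theorem. Auxiliary flows also underlie the later estimates of Zhao \cite{Zhao} and Han \cite{Han}, and Liu's parabolic complex Alexandrov estimate on a ball \cite{Liu}.

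We replace all the steps before the iteration by Proposition \ref{pKey}, an exponential form of the Krylov-Tso inequality on $M$. Applied to the functions $K(\varphi+s)$, with constants $K$ and $s$, it gives the decay of the sublevel sets of $\varphi$ directly. Two classical results are quoted: the Aubin-Yau theorem and Tian's $\alpha$-invariant estimate. We need no parabolic existence or regularity theory, no Bedford-Taylor theory, and no elliptic estimate of Ko\l odziej type. The H\"older estimate of \cite{CC} is a separate result and is not discussed here.

Several ideas are borrowed. The elliptic equation \eqref{aux} is Berman's approximation of an envelope \cite{Berman}, in the two-term form suited to a minimum of two functions; compare Guedj, Lu and Zeriahi \cite{GLZ}. Formula \eqref{dIpsi} is a smooth counterpart of Berman and Boucksom's formula \cite{BB} for the derivative of the energy of an envelope. Guedj and Lu \cite{GL} obtain elliptic estimates from the envelope of a steeper function of $\varphi$, and our use of $K(\varphi+s)$ is in that spirit. Controlling the auxiliary function through the $I$-functional and the $\alpha$-invariant follows \cite{CC}, and the final iteration is of De Giorgi's type. Our contribution is to combine these, one time slice at a time, so that no flow has to be solved.

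Section \ref{sMA} contains the proof of Theorem \ref{tMA} and the example for $p=n$. Theorem \ref{tHess} is deduced in Section \ref{sHess}.

\section{The parabolic complex Monge-Amp\`ere equation}\label{sMA}

Put $V=\int_M\omega_0^n$, $d\nu=V^{-1}\omega_0^n$ and $x^+=\max(x,0)$. The two quoted results are as follows.

\smallskip
\noindent\textbf{(A)} (Aubin \cite{Aubin}, Yau \cite{Yau}) \emph{For each constant $\beta>0$ and each smooth function $G>0$ on $M$, there is a unique smooth $\psi$ with $\omega_{\psi}>0$ and $\omega_{\psi}^n=e^{\beta\psi}G\,\omega_0^n$.}

\smallskip
\noindent\textbf{(B)} (Tian \cite[Proposition 2.1]{Tian}) \emph{There are $\alpha,C_*>0$, depending only on $(M,\omega_0)$, such that every smooth $\psi$ with $\omega_{\psi}>0$ satisfies}
\begin{equation*}
\int_Me^{-\alpha\psi}d\nu\le C_*e^{-\alpha\sup_M\psi}.
\end{equation*}

Statement (A) is the easier case of the Monge-Amp\`ere equation, in which the $C^0$ bound is immediate from the maximum principle. We use it only qualitatively. If $G$ depends smoothly on $t$, then so does $\psi$. This follows from uniqueness and the implicit function theorem, because the linearization $\Delta_{\omega_{\psi}}-\beta:C^{k+2,1/2}(M)\to C^{k,1/2}(M)$ is invertible for every $k$.

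We also use the functional
\begin{equation*}
I(\psi)=\frac{1}{(n+1)V}\sum_{j=0}^n\int_M\psi\,\omega_0^{n-j}\wedge\omega_{\psi}^j.
\end{equation*}
Along a smooth path with $\omega_{\psi}>0$ it has the standard properties
\begin{equation}\label{I}
\inf_M\psi\le I(\psi)\le \sup_M\psi,\qquad \frac{d}{dt}I(\psi)=\frac1V\int_M\partial_t\psi\,\omega_{\psi}^n.
\end{equation}
The first holds because $I(\psi)$ is the mean of $\psi$ for a probability measure. For the second, put $a_j=\int_M\partial_t\psi\,\omega_0^{n-j}\wedge\omega_{\psi}^j$. By Stokes' theorem the $j$-th integral in $I$ has derivative $(j+1)a_j-ja_{j-1}$, and the sum telescopes.

\subsection{An inequality of Krylov-Tso type}

For a smooth function $h$ on $Q$, let $D(h)$ be the product of the positive parts of the eigenvalues $\lambda[\omega_h]$. Thus $D(h)$ is continuous, equals $\omega_h^n/\omega_0^n$ where $\omega_h>0$, and vanishes elsewhere.

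\begin{prop}\label{pKey}
Let $h$ be any smooth function on $Q$ with $h(0,\cdot)\ge 0$. Then
\begin{equation*}
\sup_{t\in[0,T]}\int_Me^{-\alpha h}d\nu\le C_*e^{\alpha A(h)},\quad\text{where}\quad A(h)=\int_{\{h\le 0\}}(-\partial_th)^+D(h)\,d\nu dt.
\end{equation*}
\end{prop}

For the proof, fix a smooth function $\rho>D(h)$ on $Q$ and a constant $\beta>0$. Applying (A) at each time with $G=1+e^{-\beta h}\rho$, we obtain a smooth function $\psi$ on $Q$ such that
\begin{equation}\label{aux}
\omega_{\psi}^n=\big(e^{\beta\psi}+e^{\beta(\psi-h)}\rho\big)\omega_0^n,\qquad \omega_{\psi}>0.
\end{equation}

\begin{lem}\label{lMax}
We have $\psi\le \min(0,h)$ on $Q$, and $\psi(0,\cdot)\ge -\beta^{-1}\log(1+\sup_Q\rho)$.
\end{lem}

\begin{proof}
Fix $t$. At a maximum point of $\psi(t,\cdot)$ we have $0<\omega_{\psi}\le\omega_0$, so \eqref{aux} gives $e^{\beta\psi}\le 1$ there. At a maximum point of $(\psi-h)(t,\cdot)$ we have $0<\omega_{\psi}\le \omega_h$, so $e^{\beta(\psi-h)}\rho\le D(h)<\rho$ there. Hence $\psi\le0$ and $\psi\le h$. At a minimum point of $\psi(0,\cdot)$ we have $\omega_{\psi}\ge\omega_0$ and $h\ge0$, so $1\le e^{\beta\psi}(1+\rho)$ there.
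\end{proof}

\begin{proof}[Proof of Proposition \ref{pKey}]
The right side of \eqref{aux} has integral $V$ at every time. Differentiating this integral in $t$ gives
\begin{equation*}
0=\beta\int_M\partial_t\psi\,\omega_{\psi}^n+\int_Me^{\beta(\psi-h)}(\partial_t\rho-\beta\rho\,\partial_th)\,\omega_0^n.
\end{equation*}
By \eqref{I}, this says that
\begin{equation}\label{dIpsi}
-\frac{d}{dt}I(\psi)=\int_Me^{\beta(\psi-h)}\Big((-\partial_th)\rho+\frac{\partial_t\rho}{\beta}\Big)d\nu.
\end{equation}
Lemma \ref{lMax} shows that $e^{\beta(\psi-h)}\le e^{-\beta h^+}\le1$, and it bounds $I(\psi(0,\cdot))\ge\inf_M\psi(0,\cdot)$ from below. Integrating \eqref{dIpsi}, we therefore find at every time
\begin{equation*}
-\sup_M\psi\le -I(\psi)\le A_{\beta,\rho}:=\int_Qe^{-\beta h^+}(-\partial_th)^+\rho\,d\nu dt+\frac{C_{\rho}}{\beta},
\end{equation*}
where $C_{\rho}=\log(1+\sup_Q\rho)+\int_Q|\partial_t\rho|\,d\nu dt$ is independent of $\beta$. Since $\psi\le h$, (B) yields
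\begin{equation*}
\int_Me^{-\alpha h}d\nu\le\int_Me^{-\alpha\psi}d\nu\le C_*e^{\alpha A_{\beta,\rho}}.
\end{equation*}
The two ends of this chain do not involve $\psi$. As $\beta\to\infty$ with $\rho$ fixed, dominated convergence gives $A_{\beta,\rho}\to\int_{\{h\le0\}}(-\partial_th)^+\rho\,d\nu dt$. Letting $\rho$ tend uniformly to $D(h)$ finishes the proof.
\end{proof}

\subsection{The $L^{\infty}$ bound}

In this subsection $p>n$. We assume only that $\varphi$ is smooth on $Q$ with initial value $\varphi_0$, that $F$ is continuous, and that
\begin{equation}\label{super}
(-\partial_t\varphi)^+D(\varphi)\le e^F\quad\text{on }Q.
\end{equation}

\begin{prop}\label{pLower}
If \eqref{super} holds, then $\varphi\ge\inf_M\varphi_0-C(1+T+\Ent_p(F))$, with $C=C(M,\omega_0,n,p)$.
\end{prop}

This implies Theorem \ref{tMA}: a solution of \eqref{MA} satisfies \eqref{super}, and $\varphi\le\varphi_0$ because $\partial_t\varphi\le0$. To prove the proposition, put $s_0=-\inf_M\varphi_0$ and consider the nonincreasing function
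\begin{equation*}
m(s)=\int_{\{\varphi\le -s\}}e^Fd\nu dt.
\end{equation*}

\begin{lem}\label{lDecay}
Let $B=C(T+\Ent_p(F))$ with $C=C(M,\omega_0,n,p)$ large enough. Then $m\le B$, and for all $s\ge s_0$, $K\ge1$ and $r>0$,
\begin{equation*}
m\big(s+K^nm(s)+r\big)\le B(Kr)^{-p}.
\end{equation*}
\end{lem}

\begin{proof}
Clearly $m\le V^{-1}\Ent_p(F)$. The function $h=K(\varphi+s)$ is nonnegative at $t=0$, and
\begin{equation*}
\omega_h=K\omega_{\varphi}-(K-1)\omega_0\le K\omega_{\varphi}.
\end{equation*}
Hence $D(h)\le K^nD(\varphi)$, and \eqref{super} gives $A(h)\le K^{n+1}m(s)$. On the set $E=\{\varphi\le -s-K^nm(s)-r\}$ we thus have $-h\ge A(h)+Kr$. By Proposition \ref{pKey} and Chebyshev's inequality,
\begin{equation*}
\int_Ed\nu dt\le C_*Te^{-\alpha Kr}.
\end{equation*}
Put $x=\alpha Kr/2$, and split $E$ into the parts where $F\le x$ and where $F>x$. This gives
\begin{equation*}
\int_Ee^Fd\nu dt\le C_*Te^{-x}+x^{-p}V^{-1}\Ent_p(F).
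\end{equation*}
Since $e^{-x}\le p^px^{-p}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pLower}]
Let $\delta=\frac{p-n}{p+1}>0$, so that $p(1-\delta)=n+\delta$, and define $s_{k+1}=s_k+(2^nB+1)2^{-\delta k}$ for $k\ge0$. We claim that
\begin{equation*}
m(s_k)\le B\,2^{-(n+\delta)k}.
\end{equation*}
This holds for $k=0$. If it holds for $k$, take $K=2^{k+1}$ and $r=K^{-\delta}$. Then $K^nm(s_k)+r\le s_{k+1}-s_k$, so Lemma \ref{lDecay} gives
\begin{equation*}
m(s_{k+1})\le BK^{-p(1-\delta)}=B\,2^{-(n+\delta)(k+1)},
\end{equation*}
which proves the claim. It follows that $m$ vanishes at
\begin{equation*}
s_{\infty}=\lim_{k\to\infty}s_k=s_0+\frac{2^nB+1}{1-2^{-\delta}}.
\end{equation*}
The set $\{\varphi<-s_{\infty}\}$ is open in $Q$ and has measure zero, so it is empty. This proves Proposition \ref{pLower}, and with it Theorem \ref{tMA}.
\end{proof}

\subsection{Sharpness of the exponent}\label{sSharp}

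The following example is not used in the proofs of the theorems.

\begin{prop}
For any $(M,\omega_0)$ and $T>0$, there are smooth solutions $\varphi_{\eps}$ of \eqref{MA}, with right sides $e^{F_{\eps}}\omega_0^n$, such that $\|\varphi_{\eps}(0,\cdot)\|_{L^{\infty}}$ and $\Ent_n(F_{\eps})$ stay bounded while $\inf_Q\varphi_{\eps}\to-\infty$ as $\eps\to0$.
\end{prop}

\begin{proof}
Take a ball $\{|z|<1\}$ that is relatively compact in a coordinate chart. Let $0\le\theta\le1$ be a smooth function with compact support in the ball and $\theta=1$ for $|z|\le\frac12$. For $0<\eps<1$ set
\begin{equation*}
\sigma=\frac{|z|^2+1-t/T+\eps}{100},\qquad u(\sigma)=-\log\log\log\frac1{\sigma},\qquad \varphi_{\eps}=-t+c\,\theta\,u(\sigma).
\end{equation*}
Here $0<\sigma<e^{-3}$ on the ball, and the constants $c,C>0$ will be independent of $\eps$. The initial values are uniformly bounded, while $\varphi_{\eps}(T,0)\to-\infty$.

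The function $u(\sigma)$ is plurisubharmonic in $z$, being a convex increasing function of $\log\sigma$. For $|z|\ge\frac12$, the derivatives of $\theta u(\sigma)$ are bounded independently of $\eps$. Hence $\omega_{\varphi_{\eps}}\ge\frac12\omega_0$ if $c$ is small. With $L=\log(1/\sigma)$ we have $u'=(\sigma L\log L)^{-1}\ge1$ and $u''<0$. So on the ball,
\begin{equation*}
1\le-\partial_t\varphi_{\eps}\le Cu'(\sigma),\qquad \tfrac12\omega_0\le\omega_{\varphi_{\eps}}\le Cu'(\sigma)\,\omega_0.
\end{equation*}
Define $F_{\eps}$ by \eqref{MA}; it vanishes outside the ball. For $j\ge3$, the subset $\{e^{-j-1}<\sigma\le e^{-j}\}$ of $Q$ has measure at most $Ce^{-(n+1)j}$. On it, $e^{F_{\eps}}\le Ce^{(n+1)j}(j\log j)^{-(n+1)}$ and $|F_{\eps}|\le Cj$. Therefore
\begin{equation*}
\Ent_n(F_{\eps})\le C+C\sum_{j\ge3}\frac{1}{j(\log j)^{n+1}}<\infty.\qedhere
\end{equation*}
\end{proof}

\section{$L^{\infty}$ estimate for parabolic Hessian equations}\label{sHess}

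We recall the setting of \cite[Section 3]{CC}. Let $\Gamma_+$ be the set of $(\lambda_0,\dots,\lambda_n)$ with all entries positive, and let $\Gamma$ be a cone with
\begin{equation*}
\Gamma_+\subset\Gamma\subset\{\lambda_0+\dots+\lambda_n>0\}.
\end{equation*}
Writing $\partial_if=\partial f/\partial\lambda_i$, the conditions on $f\in C^1(\Gamma)$ are, for some $c_0,C_0>0$:
\begin{enumerate}
\item $\partial_if>0$ for $0\le i\le n$;
\item $f$ is invariant under permutations of $\lambda_1,\dots,\lambda_n$;
\item $\prod_{i=0}^n\partial_if\ge c_0$ on $\Gamma_+$;
\item $\sum_{i=0}^n\lambda_i\partial_if\le C_0f$ on $\Gamma_+$.
\end{enumerate}
In \cite{CC}, the product in (3) is written as $\partial_0f$ times the determinant of the derivative of $f$ with respect to the matrix $\omega_0^{-1}\omega_{\varphi}$. That derivative has eigenvalues $\partial_1f,\dots,\partial_nf$, so the two formulations agree.

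\begin{proof}[Proof of Theorem \ref{tHess}]
Suppose that $\varphi-nt$ attains its maximum over $Q$ at a point with $t>0$. At that point $-\partial_t\varphi\le-n$ and $\lambda_i\le1$ for $1\le i\le n$. The entries of $(-\partial_t\varphi,\lambda[\omega_{\varphi}])$ then have nonpositive sum, which is impossible in $\Gamma$. Hence $\varphi\le\sup_M\varphi_0+nT$.

For the lower bound, conditions (1), (3), (4) and the arithmetic-geometric mean inequality give, on $\Gamma_+$,
\begin{equation*}
C_0f\ge\sum_{i=0}^n\lambda_i\partial_if\ge(n+1)\big(c_0\lambda_0\lambda_1\cdots\lambda_n\big)^{\frac1{n+1}}.
\end{equation*}
The quantity $(-\partial_t\varphi)^+D(\varphi)$ is the product of the entries of $(-\partial_t\varphi,\lambda[\omega_{\varphi}])$ when this vector lies in $\Gamma_+$, and is zero otherwise. So \eqref{super} holds with $F$ replaced by
\begin{equation*}
\tilde F=(n+1)F+\log\frac{C_0^{n+1}}{c_0(n+1)^{n+1}}.
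\end{equation*}
Since $e^{(n+1)F}\le e^{n+1}+e^{(n+1)F}|F|^p$, we have
\begin{equation*}
\Ent_p(\tilde F)\le C\Big(T+\int_Qe^{(n+1)F}|F|^p\,\omega_0^ndt\Big).
\end{equation*}
The lower bound now follows from Proposition \ref{pLower}.
\end{proof}

\end{document}
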